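# Free iterative semialgebras with an undecidable word problem

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give an identity of rational power series that holds over every commutative semiring but does not follow from the left and right unique fixed point rules. We prove that it is undecidable which such identities follow from these rules. In particular, for a commutative semiring $K$, the rational series over $K[\xi]$ form the free iterative semialgebras if and only if $K$ is a ring. In all other cases the free iterative and free partial iteration semialgebras on two letters have undecidable word problems.

## 1 Introduction

Salomaa [16] axiomatized the regular languages by finitely many identities and one rule, which says that a guarded linear equation has only one solution. Krob [11] gave a purely equational axiomatization based on Conway's group identities [7]. Both theorems have versions with multiplicities. Bloom and Ésik [4] treated the semiring $\mathbb N$. Ésik and Kuich [9] proved that the algebra $K^{\rm rat}\langle\!\langle\Sigma^*\rangle\!\rangle$ of rational series is the free iterative $K$-semialgebra whenever the commutative semiring $K$ is *proper*, that is, whenever equivalent $K$-automata are connected by simulations. Commutative rings, finite semirings, $\mathbb N$, $\mathbb Q_+$ and $\mathbb R_+$ are proper [10, 17]. The same hypothesis gives completeness of the coalgebraic calculi for weighted automata [5, 14].

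Some hypothesis is needed. Over the tropical semiring, equality of rational series is undecidable [12], so no recursive system of axioms is complete. This leaves open whether the unique fixed point rule proves at least the identities that hold over *all* commutative semirings. These are the identities over polynomial semirings such as $\mathbb N[\xi]$, where equality is decidable.

We show that it does not. Let $a,s$ be letters, let $\xi$ be a scalar, and put $P=(\xi a)^*$, $Q=a^*$ and $R=PaQ$. The identity

$$PsRsQ+QsPsR+RsQsP\;=\;RsPsQ+QsRsP+PsQsR \tag{1}$$

holds over every commutative semiring. Writing $[k]=1+\xi+\dots+\xi^{k-1}$, it says that
$$\xi^k[l]+\xi^l[m]+\xi^m[k]=\xi^l[k]+\xi^m[l]+\xi^k[m].$$
In Sections 4–6 we construct a semialgebra in which both unique fixed point rules hold and (1) fails.

Identity (1) becomes derivable when a large enough term is added to both sides. We make the sufficiency of this term depend on the computation of a counter machine. The outcome is Theorem 8.1: for $\mathbb N[\xi]$, and for a broad class of other semirings, every system of axioms lying between Conway's two identities and the two unique fixed point rules is incomplete and undecidable. For the monoid semirings of non-periodic commutative monoids this determines exactly when the freeness theorem of [9] holds (Corollary 8.3). We do not obtain such a characterization for all commutative semirings.

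Recursive inseparability has been used to prove the undecidability of Kleene algebra with commutativity conditions [13, 2]; see also [8] for semirings with fixed points. In those results equality in the intended model is undecidable as well, whereas all identities produced by our reduction are true. Our terms that guess an error in a computation follow the method used for tropical automata in [1].

## 2 Semialgebras and terms

Throughout, $K$ is a commutative semiring with $0\ne1$. A *$K$-semialgebra* is a semiring $A$ which is a $K$-semimodule with $k(ab)=(ka)b=a(kb)$. We denote its unit by $1$. Each of our semialgebras has a distinguished ideal $I$, closed under the action of $K$.

We call $A$ *iterative* if $y=ay+b$ has exactly one solution for all $a\in I$ and $b\in A$. This solution is $a^*b$, where $a^*$ is the solution for $b=1$. We call $A$ *symmetric iterative* if the equations $y=ya+b$ have exactly one solution as well. A *partial Conway $K$-semialgebra* has an operation ${}^*:I\to A$ such that
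$$(a+b)^*=(a^*b)^*a^*\quad(a,b\in I),\qquad (ab)^*=1+a(ba)^*b\quad(a\in I\text{ or }b\in I).$$
In particular, $a^*=1+aa^*=1+a^*a$. A *partial iteration $K$-semialgebra* also satisfies the group identities, whose form we will not need.

**Theorem 2.1** ([9, Theorems 3.5, 3.9, 7.1, 8.2 and Corollary 7.2])

(a) *Iterative $K$-semialgebras are partial iteration $K$-semialgebras, and their morphisms preserve star.*

(b) *If $(A,I)$ is symmetric iterative, then so is $(A^{n\times n},I^{n\times n})$.*

(c) *If $K$ is proper, in particular if $K$ is a ring, then $K^{\rm rat}\langle\!\langle\Sigma^*\rangle\!\rangle$ is both the free iterative and the free symmetric iterative $K$-semialgebra on the finite alphabet $\Sigma$.*

A *term* over $\Sigma$ is built from the letters, $0$ and $1$ by sum, product, multiplication by a scalar symbol $\xi$, and star. The star is applied only to *proper* terms. These are $0$, the letters, sums and scalar multiples of proper terms, and products with a proper factor.

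Once an element $\xi\in K$ is fixed, every map $\Sigma\to I$ assigns to each term a value in the partial Conway $K$-semialgebra $A$. An identity between terms *holds in $A$* if its sides have the same value for all such maps. It is *universally valid* if its sides denote the same series in $\mathbb N[\xi]\langle\!\langle\Sigma^*\rangle\!\rangle$, where $\xi$ is an indeterminate. They then denote the same series over every $K$, for every choice of $\xi\in K$.

The next lemma allows letters to be interpreted by nilpotent matrices. Its matrices are indexed by $0,\dots,n-1$, and $E_{ij}$ denotes a matrix unit. We say that a matrix *represents* $z\in A$ if its row $0$ is $(z,0,\dots,0)$.

**Lemma 2.2** *Let $(A,I)$ be symmetric iterative, and put*
$$A_n=\{X\in A^{n\times n}:X_{ij}\in I\text{ for }i>j\},\qquad I_n=\{X\in A^{n\times n}:X_{ij}\in I\text{ for }i\ge j\}.$$
*Then $(A_n,I_n)$ is symmetric iterative. The relation of representing is preserved by sum, product, scalars and star.*

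*Proof.* Clearly $A_n$ is a subsemialgebra and $I_n$ is an ideal of it. Let $X\in I_n$ and $B\in A_n$. Then $X^n\in I^{n\times n}$, so by Theorem 2.1(b) the equation
$$Y=X^nY+(1+X+\dots+X^{n-1})B$$
has exactly one solution $Y$, and the equation shows that $Y\in A_n$. Every solution of $Y=XY+B$ solves this equation. Conversely, $XY+B$ solves it along with $Y$, so $Y=XY+B$. The equations $Y=YX+B$ are treated symmetrically.

The last claim is clear except for star. If $X\in I_n$ represents $z$, then row $0$ of $X^*$ satisfies $r=zr+(1,0,\dots,0)$. Hence it is $(z^*,0,\dots,0)$. $\square$

## 3 An identity with a common summand

In this section $(A,I)$ is a partial Conway $K$-semialgebra and $\xi\in K$. For $z,s\in I$ put
$$P(z)=(\xi z)^*,\quad Q(z)=z^*,\quad R(z)=P(z)\,z\,Q(z),\quad C(z)=(1+\xi)\big(Q(z)+R(z)\big).$$
Let $L(z,s)$ and $L'(z,s)$ be the left and right sides of (1), with $z$ in place of $a$.

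Write $u\le v$ if $v=u+r$ for some $r\in I$. This preorder is preserved by sum, product and scalars. It is also preserved by star, since $(u+r)^*=u^*+u^*r(u^*r)^*u^*$ for $u,r\in I$.

**Lemma 3.1** *If $z,s,z_1,z_3\in I$ satisfy $z\le z_1$ and $z\le z_3$, then*
$$L(z,s)+C(z_1)\,s\,C(z)\,s\,C(z_3)\;=\;L'(z,s)+C(z_1)\,s\,C(z)\,s\,C(z_3). \tag{2}$$

*Proof.* We omit the argument $z$. Unfolding either factor of $PQ$ gives
$$P+R=PQ=Q+\xi R .$$
The expression $\langle u,v,w\rangle=usvsw+wsusv+vswsu$ is linear in each argument and invariant under cyclic permutations. Hence
$$\langle P+R,R,Q\rangle+\langle R,Q+\xi R,Q\rangle=\langle Q+\xi R,R,Q\rangle+\langle R,P+R,Q\rangle .$$
As $L=\langle P,R,Q\rangle$ and $L'=\langle R,P,Q\rangle$, this reads $L+W=L'+W$, where
$$W=\langle R,Q,Q\rangle+(1+\xi)\langle R,R,Q\rangle .$$
Finally, $W\le CsCsC\le C(z_1)sCsC(z_3)$. $\square$

Addition in $\mathbb N[\xi]\langle\!\langle\Sigma^*\rangle\!\rangle$ is cancellative. Taking $z_1=z_3=z$, we obtain:

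**Corollary 3.2** *For all proper terms $z,s$, the identity $L(z,s)=L'(z,s)$ is universally valid. Hence so is (2), for arbitrary proper terms $z,s,z_1,z_3$.*

## 4 Series in one letter

Let $F$ be the idempotent semiring of finite subsets of $\mathbb R$, with union as sum and addition of sets as product. We write $x^e$ for $\{e\}$ and $x$ for $x^1$. Let $U=F^{\rm rat}\langle\!\langle t^*\rangle\!\rangle$, where $t$ is a single letter. The coefficient of $t^k$ in $f\in U$ is a finite set of reals, denoted $f(k)$. As usual, $f$ is *proper* if $f(0)=\emptyset$.

A *basic series of period $q\ge1$* is a series
$$x^et^n\,(x^{e_1}t^q)^*\cdots(x^{e_r}t^q)^*,\qquad n,r\ge0. \tag{3}$$
Every $f\in U$ is a finite sum of basic series of a common period $q$, and then we call $q$ a *period of $f$*. Multiples of a period are periods. This is the usual normal form of commutative regular algebra [7]. It follows by induction from
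$$(f+g)^*=f^*g^*,\qquad (fg^*)^*=1+ff^*g^*,\qquad f^*=(1+f+\dots+f^{j-1})(f^j)^* .$$

**Definition 4.1** *A* rate *of $f\in U$ is a limit of quotients $e/k$ with $e\in f(k)$ and $k\to\infty$. The set of rates of $f$ is denoted $\rho(f)$.*

The rates of (3) form the interval spanned by $e_1/q,\dots,e_r/q$, which is empty when $r=0$. Moreover, $\rho(f+g)=\rho(f)\cup\rho(g)$. Thus $\rho(f)\neq\emptyset$ iff $f$ is not a polynomial. If $g\ne0$ then $\rho(fg)\supseteq\rho(f)$, with equality when $g$ is a polynomial.

Put $\hat f(k)=\max f(k)$, where $\max\emptyset=-\infty$. If $q$ is a period of $f$, then on each residue class modulo $q$ the function $\hat f$ is eventually affine or eventually $-\infty$. Define
$$f^\uparrow(k)=\begin{cases}\hat f(k)&\text{if $\hat f$ tends to $+\infty$ on the class of $k$,}\\ -\infty&\text{otherwise.}\end{cases}$$
This does not depend on $q$. The series $f$ has a positive rate iff $f^\uparrow(k)$ is finite for infinitely many $k$. For all large $k$,
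$$(f+g)^\uparrow(k)=\max\big(f^\uparrow(k),g^\uparrow(k)\big),\qquad (x^et^nf)^\uparrow(k)=e+f^\uparrow(k-n). \tag{4}$$

**Lemma 4.2** *Let $q$ be a period of $g$, and let $h=(x^et^q)^*g$. If $e>0$, then $h^\uparrow=\hat h$. If $e\le0$, then $h^\uparrow(k)=g^\uparrow(k)$ for all large $k$.*

*Proof.* We have $\hat h(k)=\max_j\big(je+\hat g(k-jq)\big)$. If $e>0$, then on each class modulo $q$ this is identically $-\infty$ or tends to $+\infty$. Let $e\le0$. On a class where $\hat g$ tends to $+\infty$, the maximum is eventually attained at $j=0$. On any other class $\hat g$ is bounded above, and so is $\hat h$. $\square$

The map $\theta:x^et^k\mapsto x^{k-e}t^k$ defines a semiring automorphism of $U$. It maps $F$ onto $F$, preserves properness, and satisfies $\rho(\theta f)=1-\rho(f)$.

## 5 A congruence with unique solutions

Let $S=U\otimes_FU\otimes_FU$. Its elements are finite sums of expressions $f_1\otimes f_2\otimes f_3$, which we call *summands*, taken modulo $F$-linearity in each factor. With factorwise multiplication, $S$ is a commutative idempotent $F$-semialgebra. We write $U_1,U_2,U_3$ for the three copies of $U$ in $S$. The automorphism $\theta$ acts on $S$ factorwise.

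Each $y=\sum f_1\otimes f_2\otimes f_3$ has a *value* $|y|$, the power series in three variables with coefficients
$$|y|(k_1,k_2,k_3)=\sum f_1(k_1)f_2(k_2)f_3(k_3)\in F .$$
We need to retain more information than the value. For $J\subseteq\{1,2,3\}$ put
$$\Phi_J(y)(k_1,k_2,k_3)=\max\Big(\sum_{i\in J}f_i^\uparrow(k_i)+\sum_{i\notin J}\hat f_i(k_i)\Big),$$
where the maximum is over the summands of $y$. Say that two functions on $\mathbb N^3$ *agree $J$-eventually* if, for some $N$, they agree whenever $k_i\ge N$ for all $i\in J$. By (4), different expressions for $y$ give functions $\Phi_J(y)$ that agree $J$-eventually.

**Definition 5.1** *We write $y\approx y'$ if $\Phi_J(y)$ and $\Phi_J(y')$ agree $J$-eventually for every $J$. We write $y\sim y'$ if $|y|=|y'|$, $y\approx y'$ and $\theta y\approx\theta y'$.*

**Lemma 5.2** *The relations $\approx$ and $\sim$ are congruences of $S$.*

*Proof.* It suffices to treat $\approx$, which is clearly compatible with sum. Since $U_1,U_2,U_3$ generate $S$, by symmetry we need only show that $y\approx y'$ implies $fy\approx fy'$ for $f\in U_1$. If $1\notin J$, the claim for $\Phi_J$ follows from
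$$\Phi_J(fy)(k_1,k_2,k_3)=\max_{j\le k_1}\big(\hat f(j)+\Phi_J(y)(k_1-j,k_2,k_3)\big). \tag{5}$$

Let $1\in J$. Choose a common period $q$ of $f$ and of the first factors of the summands of $y$ and $y'$. Multiplication by the factors of (3) keeps $q$ a period, so we may assume that $f$ is $x^et^n$ or $(x^et^q)^*$. The first case follows from (4). In the second case we use Lemma 4.2. It shows that $\Phi_J(fy)$ agrees $J$-eventually with $\Phi_{J\setminus\{1\}}(fy)$ if $e>0$, and with $\Phi_J(y)$ if $e\le0$. The same is true of $y'$. $\square$

**Proposition 5.3** *Let $a\in U_i$ be proper and let $b\in S$. If $y\sim ay+b$ and $y'\sim ay'+b$, then $y\sim y'$.*

*Proof.* We may assume that $i=1$. Induction on $k_1$ gives $|y|=|y'|$. It remains to prove $y\approx y'$, since the same argument then applies to $\theta y$ and $\theta y'$.

If $1\notin J$, the claim for $\Phi_J$ follows from (5) by induction on $k_1$, because $\hat a(0)=-\infty$. So let $1\in J$, and put $J'=J\setminus\{1\}$. We fix $k_2,k_3$, taking those with index in $J$ to be large, and regard all functions as functions of $k=k_1$. The lower bounds on $k$ used below do not depend on $k_2,k_3$.

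*Case 1: some $a(j)$ contains a number $e>0$.* Then $j\ge1$. Let $q$ be a multiple of $j$ which is a period of the first factors of all summands of $y$. By (5), the function $\psi=\Phi_{J'}(y)$ satisfies $\psi(k)\ge\psi(k-j)+e$. Hence $\psi(k)>\psi(k-q)$ whenever $k\ge q$ and $\psi(k)$ is finite.

Let $k$ be large, and let a summand with first factor $g$ attain the finite maximum $\psi(k)$. If $\hat g$ did not tend to $+\infty$ on the class of $k$, we would have $\hat g(k-q)\ge\hat g(k)$ and thus $\psi(k-q)\ge\psi(k)$. So $g^\uparrow(k)=\hat g(k)$. It follows that $\Phi_J(y)$ agrees $J$-eventually with $\Phi_{J'}(y)$. The same holds for $y'$, and the claim for $J'$ has been proved.

*Case 2: all numbers in all sets $a(j)$ are at most $0$.* Let $q$ be a common period of $a$ and of the first factors of the summands of $y$ and $y'$. Write $a$ as a sum of series (3). In each of them $n\ge1$ and $e,e_1,\dots,e_r\le0$. Let $a_0$ be the polynomial obtained by deleting the starred factors. By Lemma 4.2, $\Phi_J(ay)$ and $\Phi_J(a_0y)$ agree $J$-eventually.

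Put $\psi=\Phi_J(y)$ and $\beta=\Phi_J(b)$. There is an $N$ such that for $k\ge N$,
$$\psi(k)=\max\Big(\beta(k),\ \max_{1\le n\le\deg a_0}\big(\hat a_0(n)+\psi(k-n)\big)\Big), \tag{6}$$
and moreover $\psi(k+q)>\psi(k)$ if $\psi(k)$ is finite. The latter holds by the definition of $f^\uparrow$.

Let $k$ be large with $\psi(k)$ finite, and apply (6) repeatedly. Suppose that the second argument gave the maximum $q$ times in succession. We would obtain $q+1$ decreasing integers, all at least $N$, along which $\psi$ does not decrease. Two of them would be congruent modulo $q$, a contradiction. Hence, for all large $k$,
$$\psi(k)=\max_{0\le r<q}\ \max_n\big(\widehat{a_0^{\,r}}(n)+\beta(k-n)\big),$$
where the inequality $\ge$ follows directly from (6). The same formula holds for $\Phi_J(y')$. $\square$

## 6 A symmetric iterative semialgebra

This section is devoted to the following result, in which $\xi$ is interpreted as $x\in F$.

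**Theorem 6.1** *There are an idempotent symmetric iterative $F$-semialgebra $(A,I)$ and elements $\tau,\nu\in I$ with the following property. For all $\lambda,\mu\in F$ with $\lambda\subseteq[1,\infty)$ and $\mu\subseteq(-\infty,-1]$, equation (2) fails for*
$$z=\tau,\qquad s=\nu,\qquad z_1=\lambda\tau,\qquad z_3=\mu\tau .$$
*In particular, $L(\tau,\nu)\ne L'(\tau,\nu)$.*

We define the *shape* of $y=\sum f_1\otimes f_2\otimes f_3\in S$ by
$$\operatorname{sh}(y)=\bigcup\rho(f_1)\times\rho(f_2)\times\rho(f_3)\subseteq\mathbb R^3 .$$
It does not depend on the expression chosen for $y$. The two sides of (1) will have as their shapes alternate edges of the hexagon formed by those edges of the unit cube that avoid $(0,0,0)$ and $(1,1,1)$. Our algebra will detect one of these edges.

**Definition 6.2** *An element $y\in S$ is*

- admissible, *if $\operatorname{sh}(y)$ meets neither $(0,\infty)^3$ nor $(-\infty,1)^3$;*
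- crossing, *if $\operatorname{sh}(y)$ meets $\mathbb R\times(0,1)\times\mathbb R$;*
- marked, *if $\operatorname{sh}(y)$ meets $(-\infty,0]\times(0,1)\times[1,\infty)$.*

*We write $y\equiv y'$ if $y\sim y'$ and, in case $y$ is admissible, both or neither of $y,y'$ are marked.*

For $J\subseteq\{1,2,3\}$, call $y$ *$J$-positive* if it has a summand whose factors $f_i$ are all nonzero and have a positive rate for $i\in J$. This says that $\Phi_J(y)$ does not agree $J$-eventually with $-\infty$, so it depends only on the $\sim$-class of $y$. Now $y$ is admissible iff neither $y$ nor $\theta y$ is $\{1,2,3\}$-positive. Thus admissibility depends only on the $\sim$-class, and $\equiv$ is an equivalence relation.

The relation $\equiv$ is compatible with sum. Indeed, $y+z$ is admissible iff both $y$ and $z$ are, and it is marked iff one of them is.

Whether $y$ is crossing depends only on $|y|$. It means that the series $\sum_l|y|(k,l,m)\,t^l\in U$ has a rate in $(0,1)$ for pairs $(k,m)$ with $\min(k,m)$ arbitrarily large.

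Finally, if $y$ is admissible, $(r_1,r_2,r_3)\in\operatorname{sh}(y)$ and $0<r_2<1$, then
$$\text{either}\quad r_1\le0\ \text{ and }\ r_3\ge1,\qquad\text{or}\quad r_1\ge1\ \text{ and }\ r_3\le0. \tag{7}$$

**Lemma 6.3** *Let $f\in U_1\cup U_3$ not be a polynomial. Suppose that $y\sim y'$ and that $fy$ is admissible. Then $y\equiv y'$ and $fy\equiv fy'$.*

*Proof.* Let $f\in U_1$ and choose $r\in\rho(f)$. Let $z$ be $y$ or $fy$, so that $\operatorname{sh}(z)\subseteq\operatorname{sh}(fy)$. If $(r_1,r_2,r_3)\in\operatorname{sh}(z)$, then also $(r,r_2,r_3)\in\operatorname{sh}(fy)$. When $0<r_2<1$, these two points satisfy the same alternative of (7). Hence $z$ is marked iff $z$ is crossing and $r\le0$.

Since $fy'\sim fy$ is admissible, the same criterion applies to $y'$ and $fy'$. The claim follows, because being crossing depends only on the value. For $f\in U_3$, replace $r\le0$ by $r\ge1$. $\square$

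For $i\le j$, let $S_{ij}$ be the subsemialgebra of $S$ generated by $U_i,\dots,U_j$.

**Lemma 6.4** *If $u\sim u'$ in $S_{12}$ and $v\sim v'$ in $S_{23}$, then $uv\equiv u'v'$.*

*Proof.* Suppose that $uv$ is admissible. We show that the $\sim$-classes of $u$ and $v$ determine whether $uv$ is marked. Write $u=\sum f_1\otimes f_2\otimes1$ and $v=\sum1\otimes g_2\otimes g_3$, with all factors basic of a common period.

Consider two properties of a series: $\mathsf p$, having a rate greater than $0$, and $\mathsf n$, having a rate less than $1$. For $X\subseteq\{\mathsf p,\mathsf n\}$, let $u_X$ be the set of summands of $u$ such that $\rho(f_1)\ne\emptyset$ and $f_2$ has all properties in $X$. Let $v^X$ be the set of summands of $v$ such that $\rho(g_3)\neq\emptyset$ and $g_2$ has all properties not in $X$.

The set $\rho(f_2g_2)$ is the interval spanned by $\rho(f_2)\cup\rho(g_2)$. It meets $(0,1)$ iff each of the two properties holds for at least one of $f_2,g_2$. So the crossing summands of $uv$ are exactly the products of a member of $u_X$ and a member of $v^X$, for some $X$.

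Whether $u_X$ is nonempty depends only on $|u|$. For $X=\emptyset$, $\{\mathsf p\}$, $\{\mathsf n\}$, $\{\mathsf p,\mathsf n\}$, it means respectively that for infinitely many $k$ the series $\sum_l|u|(k,l,0)\,t^l$ is nonzero, has a rate greater than $0$, has a rate less than $1$, or has a rate in $(0,1)$. In the same way, whether $v^X$ is nonempty depends only on $|v|$.

Suppose that $u_X$ and $v^X$ are both nonempty. Then (7) applies to every rate $r_1$ of a first factor in $u_X$ together with every rate $r_3$ of a third factor in $v^X$. Therefore all these pairs satisfy the same alternative. It is the first alternative exactly under the following condition:

| $X$ | condition |
|---|---|
| $\emptyset$ | $u$ is not $\{1\}$-positive |
| $\{\mathsf p\}$ | $u$ is not $\{1,2\}$-positive |
| $\{\mathsf n\}$ | $v$ is $\{2,3\}$-positive |
| $\{\mathsf p,\mathsf n\}$ | $v$ is $\{3\}$-positive |

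Thus $uv$ is marked iff, for some $X$, the sets $u_X,v^X$ are nonempty and the corresponding condition holds. All of this depends only on the $\sim$-classes of $u$ and $v$. $\square$

*Proof of Theorem 6.1.* Let $T$ be the $F$-semialgebra of upper triangular $3\times3$ matrices $X$ with $X_{ij}\in S_{ij}$. The matrices with proper diagonal entries form an ideal $T_0$. Call $X,X'\in T$ equivalent if $X_{ij}\sim X'_{ij}$ for all $i\le j$ and $X_{13}\equiv X'_{13}$. Equivalent matrices have equal diagonals, since an element of $U_i$ is determined by its value.

*This equivalence is a congruence.* By Lemma 5.2 and the compatibility of $\equiv$ with sum, we need only consider the three products in
$$(XY)_{13}=X_{11}Y_{13}+X_{12}Y_{23}+X_{13}Y_{33}.$$
The middle one is covered by Lemma 6.4. For the other two, let $f\in U_1\cup U_3$ and $y\equiv y'$. If $f=0$, clearly $fy\equiv fy'$. If $f$ is a nonzero polynomial, multiplication by $f$ does not change shapes. Otherwise either $fy$ is not admissible or Lemma 6.3 applies. In all cases $fy\equiv fy'$.

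Let $A$ be the quotient of $T$, and let $I$ be the image of $T_0$.

*The semialgebra $A$ is symmetric iterative.* Let $X\in T_0$ and $B\in T$. The equation $Y=XY+B$ has a solution in $T$, given recursively by
$$Y_{ij}=X_{ii}^*\Big(B_{ij}+\sum_{i<l\le j}X_{il}Y_{lj}\Big).$$
Let $Y,Y'$ be any two solutions modulo the congruence. Proposition 5.3 and induction on $j-i$ give $Y_{ij}\sim Y'_{ij}$ for all $i\le j$. Put $y=Y_{13}$, $y'=Y'_{13}$, $a=X_{11}$ and $b=B_{13}+X_{12}Y_{23}+X_{13}Y_{33}$. Using Lemma 6.4, we have $y\equiv ay+b$ and $y'\equiv ay'+b$.

If $a=0$, or if $y$ is not admissible, then $y\equiv y'$. Otherwise $a^*$ is not a polynomial and $y$ is admissible. Proposition 5.3 gives $y\sim a^*b$, and hence
$$a^*y\sim a^*a^*b=a^*b\sim y.$$
So $a^*y$ is admissible, and $y\equiv y'$ by Lemma 6.3. The equation $Y=YX+B$ is handled in the same way, with $X_{jj}$ in place of $X_{ii}$ and $a=X_{33}\in U_3$.

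*Equation (2) fails.* Let $\tau$ be the diagonal matrix whose $i$th entry is the letter $t$ of $U_i$, and let $\nu=E_{12}+E_{23}$. For diagonal matrices $D,D',D''$, the product $D\nu D'\nu D''$ has the entry $D_{11}D'_{22}D''_{33}$ in position $(1,3)$ and zeros elsewhere.

The series $P(t)$, $Q(t)$, $R(t)$ have the sets of rates $\{1\}$, $\{0\}$, $[0,1]$. So the $(1,3)$ entry of $L(\tau,\nu)$ has the shape
$$\big(\{1\}\times[0,1]\times\{0\}\big)\ \cup\ \big(\{0\}\times\{1\}\times[0,1]\big)\ \cup\ \big([0,1]\times\{0\}\times\{1\}\big).$$
The common summand in (2) contributes $C(\lambda t)\otimes C(t)\otimes C(\mu t)$. By the assumptions on $\lambda$ and $\mu$, its shape lies in $[1,\infty)\times\mathbb R\times(-\infty,0]$. Hence the $(1,3)$ entry of the left side of (2) is admissible and not marked. The corresponding entry of the right side has the summand $Q(t)\otimes R(t)\otimes P(t)$, so it is marked. $\square$

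## 7 Counter machines

A *two-counter machine* has a finite set $\Delta$ of instructions and two distinct states $q_0$ and $q_f$. Each instruction has a source state, a target state and an action on one counter: increment, decrement or test for zero. It is *enabled* when its source is the current state, provided that the counter is positive in the case of a decrement, and zero in the case of a test. We consider only deterministic machines, in which at most one instruction is enabled in any configuration.

The machine starts in $q_0$ with both counters zero. It *accepts* if it reaches $q_f$, and it *rejects* if it stops without having reached $q_f$. Since these machines simulate Turing machines [15], no algorithm separates the accepting machines from the rejecting ones.

Fix a machine, and let $d_i(\delta)\in\{-1,0,1\}$ be the effect of $\delta\in\Delta$ on counter $i$. With a new letter $\diamond$ and a sign $\eta\in\{1,-1\}$, define the terms
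$$H=\sum_\delta\xi^2\delta,\qquad M=H^*\diamond,$$
$$G_i=\sum_\delta\xi^{2+\eta d_i(\delta)}\delta,\qquad G'_i=\sum_\delta\big(\xi^{2-\eta d_i(\delta)}+\xi^{2+\eta-\eta d_i(\delta)}\big)\delta .$$
All exponents are nonnegative. Next, put
$$E=\diamond+\sum_{\operatorname{source}\delta\ne q_0}\xi^2\delta M+\sum_{\operatorname{target}\delta\ne\operatorname{source}\delta'}\xi^4H^*\delta\delta'M+\sum_{\operatorname{target}\delta\ne q_f}\xi^2H^*\delta\diamond,$$
$$Z_\eta=E+\sum_{i=1,2}\Big(\sum_{\delta\text{ decrements }i}\xi^2G_i^*\,\delta M+\sum_{\delta\text{ tests }i}\xi^{2+\eta}(G'_i)^*\,\delta M\Big).$$
The terms $M$ and $Z_\eta$ are proper. The term $E$ detects errors in the sequence of states, and the other summands of $Z_\eta$ guess an error in a counter.

**Lemma 7.1**

(a) *If the machine rejects, then $M\le Z_\eta$ under every interpretation in a partial Conway $K$-semialgebra.*

(b) *Suppose that the machine accepts by executing the word $w\in\Delta^*$ of length $\ell$. Over $\mathbb N[\xi]$, the coefficient of $w\diamond$ in $M$ is $\xi^{2\ell}$. Its coefficient in $Z_\eta$ is a possibly empty sum of powers $\xi^{2\ell+\eta j}$ with $j\ge1$.*

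*Proof.* If $v\in\Delta^*$ has length $n$ and total effect $c$ on counter $i$, then its coefficients in $G_i^*$ and $(G_i')^*$ are
$$\xi^{2n+\eta c}\qquad\text{and}\qquad\sum_{j=0}^n\binom nj\xi^{2n+\eta(j-c)} . \tag{8}$$

In (b), the coefficient of $w\diamond$ in $E$ is $0$. We have $c\ge1$ before each decrement in $w$ and $c=0$ before each test. So the claim follows from (8).

In (a), let the machine stop after $\ell$ steps, and let $w_n$ consist of the first $n$ instructions executed. Applying $M=\diamond+HM$ along this computation gives
$$M=\sum_{n=0}^{\ell}\xi^{2n}w_n\diamond\ +\ \sum_{n=0}^{\ell}\ \sum_{\delta\text{ not enabled after }w_n}\xi^{2n+2}w_n\delta M. \tag{9}$$
In $Z_\eta$, replace each leading factor $G^*$, where $G$ is $H$, $G_i$ or $G_i'$, by $1+G+\dots+G^\ell+G^{\ell+1}G^*$, and multiply out. We claim that every summand of (9) appears.

The summands $\xi^{2n}w_n\diamond$ come from $E$, since $q_f$ is never reached. So do the summands in which $\delta$ has the wrong source. If $\delta$ decrements a counter whose value is $c=0$, the summand comes from $\xi^2G_i^*\delta M$. If $\delta$ tests a counter whose value is $c\ge1$, then $c\le n$, and the summand comes from $\xi^{2+\eta}(G'_i)^*\delta M$ by taking $j=c-1$ in (8).

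The summands of (9) carry pairwise distinct words $w_n\diamond$ and $w_n\delta$, so no summand of the expansion is used twice. The unused summands are proper. Hence $M\le Z_\eta$. $\square$

## 8 Free iterative semialgebras

We can now prove the main result.

**Theorem 8.1** *Let $K$ be a commutative semiring with a morphism $K\to F$ that maps some element $\xi$ to $x$. Let $\mathcal V$ be any class of partial Conway $K$-semialgebras containing all idempotent symmetric iterative $K$-semialgebras. Let $\Sigma$ have at least two letters.*

(a) *The universally valid identity (1) fails in $\mathcal V$. Hence $K^{\rm rat}\langle\!\langle\Sigma^*\rangle\!\rangle$ is not freely generated by $\Sigma$ in $\mathcal V$.*

(b) *There is a computable sequence of universally valid identities over $\Sigma$ such that it is undecidable which of them hold in $\mathcal V$.*

*In particular, the free symmetric iterative, iterative, partial iteration and partial Conway $K$-semialgebras on $\Sigma$ have undecidable word problems.*

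*Proof.* The morphism $K\to F$ turns the algebra $(A,I)$ of Theorem 6.1 into a member of $\mathcal V$. Together with Corollary 3.2, this proves (a).

For (b), associate with each machine the identity (2) over the alphabet $\Delta\cup\{\diamond,s\}$ in which
$$z=M,\qquad z_1=Z_1,\qquad z_3=Z_{-1}.$$
It is universally valid by Corollary 3.2. If the machine rejects, the identity holds in every partial Conway $K$-semialgebra, by Lemmas 7.1(a) and 3.1.

Suppose that the machine accepts by executing $w=\delta_1\cdots\delta_\ell$. Interpret the letters in the ideal $I_{\ell+1}$ of the semialgebra $A_{\ell+1}$ of Lemma 2.2 by
$$\delta\mapsto x^{-2}\sum_{j:\ \delta_j=\delta}E_{j-1,j},\qquad \diamond\mapsto\tau E_{\ell,0},\qquad s\mapsto\nu E_{0,0}.$$
All stars in $M$ and $Z_\eta$ are then applied to nilpotent matrices, so they are finite sums of powers. For $v\in\Delta^*$, the matrix of $v\diamond$ represents $x^{-2\ell}\tau$ if $v=w$, and $0$ otherwise.

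By Lemma 7.1(b), the matrices of $M$, $Z_1$ and $Z_{-1}$ therefore represent $\tau$, $\lambda\tau$ and $\mu\tau$, where $\lambda\subseteq[1,\infty)$ and $\mu\subseteq(-\infty,-1]$. By Lemma 2.2 and Theorem 6.1, the two sides of the identity represent different elements of $A$. So the identity fails in the idempotent symmetric iterative semialgebra $A'=A_{\ell+1}$.

It remains to pass to two letters $a,b$. List the letters used above as $\sigma_0,\dots,\sigma_{m-1}$, and replace $\sigma_i$ by $a^ib$. This preserves universal validity, and also validity in all partial Conway $K$-semialgebras. If the original identity fails in $A'$ under an interpretation $h$, interpret $a,b$ in $A'_m$ by
$$a\mapsto\sum_{i<m-1}E_{i,i+1},\qquad b\mapsto\sum_{i<m}h(\sigma_i)E_{i,0}.$$
The matrix of $a^ib$ represents $h(\sigma_i)$, so the new identity fails in $A'_m\in\mathcal V$ by Lemma 2.2.

A decision procedure for these identities would therefore separate the accepting machines from the rejecting ones. $\square$

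The theorem applies to $K=\mathbb N[\xi]$. This semiring embeds in the field $\mathbb Q(\xi)$, over which equality of rational series is decidable [3]. We obtain:

**Corollary 8.2** *For $|\Sigma|\ge2$, the free iterative $\mathbb N[\xi]$-semialgebra on $\Sigma$ has an undecidable word problem, although its quotient $\mathbb N[\xi]^{\rm rat}\langle\!\langle\Sigma^*\rangle\!\rangle$ has a decidable one.*

Our last result covers all polynomial and Laurent polynomial semirings in at least one variable.

**Corollary 8.3** *Let $K$ be a commutative semiring, and let $\Gamma$ be a commutative monoid containing an element whose powers are pairwise distinct. The following conditions on the monoid semiring $K[\Gamma]$ are equivalent.*

1. *$K$ is a ring.*
2. *$K[\Gamma]$ is proper.*
3. *For each finite $\Sigma$, $K[\Gamma]^{\rm rat}\langle\!\langle\Sigma^*\rangle\!\rangle$ is the free iterative $K[\Gamma]$-semialgebra on $\Sigma$.*
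4. *For each finite $\Sigma$, it is the free symmetric iterative $K[\Gamma]$-semialgebra on $\Sigma$.*

*If these conditions fail, then all conclusions of Theorem 8.1 hold for $K[\Gamma]$.*

*Proof.* Commutative rings are proper [10], and condition 2 implies conditions 3 and 4 by Theorem 2.1(c). So it suffices to show that Theorem 8.1 applies to $K[\Gamma]$ when $K$ is not a ring.

In that case $K$ has a morphism onto the Boolean semiring. This is known (cf. [6]), and we recall the proof. Call an ideal *strong* if it contains $u$ whenever it contains some $u+v$. The additively invertible elements form a strong ideal not containing $1$. Let $\mathfrak p$ be maximal among the strong ideals not containing $1$.

If $u\notin\mathfrak p$, the elements $k$ with $k+k'\in\mathfrak p+Ku$ for some $k'$ form a larger strong ideal. So $1+k'\in\mathfrak p+Ku$ for some $k'$. For $u,v\notin\mathfrak p$, multiplying two such relations gives $1+k''\in\mathfrak p+Kuv$, whence $uv\notin\mathfrak p$. The characteristic function of $K\setminus\mathfrak p$ is therefore a morphism $K\to\{0,1\}\subseteq F$.

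Let $\xi\in\Gamma$ have pairwise distinct powers. Then $\xi$ has infinite order in the group of units of the monoid of fractions $\Gamma[\xi^{-1}]$. Since $\mathbb R$ is divisible, this group has a homomorphism $\chi$ to $(\mathbb R,+)$ with $\chi(\xi)=1$. Map $\gamma\in\Gamma$ to $x^{\chi(\gamma)}$ if $\gamma$ becomes a unit in $\Gamma[\xi^{-1}]$, and to $0$ otherwise. This map is multiplicative. Together with $K\to F$, it defines a morphism $K[\Gamma]\to F$ taking $\xi$ to $x$. $\square$
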